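# Zador's theorem for all self-similar measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let ν be a self-similar measure on ℝ^d with arbitrary overlaps. Let $e_{N,r}$ be its quantization error of order $r\ge0$, and $D$ the corresponding quantization dimension. We prove that $N^{1/D}e_{N,r}$ either tends to zero or is asymptotic to a positive periodic function of $\log N$, and we characterise the two cases. In the positive case, unless an explicit lattice condition holds, the limit exists and optimal codebooks equidistribute to the unique solution of a nonlinear self-similarity equation. The method also gives a Weyl law for Kreĭn–Feller operators of arbitrary self-similar measures on the line.

## 1. Introduction

Fix $r\ge0$. Put $\psi(z)=z^r$ if $r>0$ and $\psi(z)=\log z$ if $r=0$. For a compactly supported probability ν on Euclidean ℝ^d let

$$V(N)=\inf_{1\le\#A\le N}\int\psi(d(x,A))\,d\nu(x),\qquad e_{N,r}=\psi^{-1}(V(N)).$$

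Zador's theorem says that for $r>0$ the sequence $N^{1/d}e_{N,r}$ converges. If ν has a density $h$, optimal codebooks have asymptotic density proportional to $h^{d/(d+r)}$ [GL00]. For singular ν the limit is zero, and three problems arise (see [KZ]):

1. Find the exponent $D=\lim\log N/\log(1/e_{N,r})$.
2. Determine the behaviour of $N^{1/D}e_{N,r}$. Its limit, when it exists, is the *quantization coefficient*.
3. Find the limiting distribution of optimal codebooks.

Throughout, $\nu=\sum_ip_if_i\nu$, where the $f_i$ are finitely many contracting similarities with ratios $s_i$, all $p_i>0$, and $f\nu$ denotes push-forward. We assume only that the support $K$ is not a point. Put $w_i=p_is_i^r$. Let $\mathcal D_k$ be the dyadic cubes of side $2^{-k}$, and let $H_k=-\sum_{Q\in\mathcal D_k}\nu(Q)\log\nu(Q)$.

### Previous results

The first problem is solved. Kesseböhmer, Niemann and Zhu [KNZ] ($r>0$) and Kesseböhmer and Niemann [KN1] ($r=0$) give formulas for general measures. We use the following facts, where $q=D/(D+r)$.

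* For $r>0$, the limit $\beta(\theta)=\lim_k(k\log2)^{-1}\log\sum_{Q\in\mathcal D_k}\nu(Q)^\theta$ exists for $\theta>0$ [PS]. The dimension $D$ exists, and $q\in(0,1)$ satisfies $\beta(q)=rq$ [KNZ].
* The measure ν is exact dimensional, and its dimension is the projection entropy divided by the Lyapunov exponent [FH]. By [KN1], for $r=0$ this gives $q=1$ and

$$D=\lim_k\frac{H_k}{k\log2}=\frac{\sum_ip_i\int\log(df_i\nu/d\nu)\,df_i\nu}{\sum_ip_i\log(1/s_i)}>0.\tag{1.1}$$

For singular ν, the other two problems were understood only without overlaps. Under the open set condition, $e_{N,r}\asymp N^{-1/D}$ [GL01, GL04]. For non-overlapping systems with $r>0$ and non-arithmetic $(\log w_i)$, the coefficient and the codebook distribution were obtained in [Pö, GL05]. For the Cantor measure and $r=2$ the coefficient does not exist [GL97].

With overlaps, the order of the error is known for a special class [Z]. I know of no existence theorem for the coefficient in that setting. The classical renewal equation no longer applies, and it may even predict the wrong exponent.

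### New results

**Theorem 1.** Let ν be any self-similar measure other than a point mass, and let $r\ge0$.

**(a)** There is a continuous periodic function $\mathcal P$, either identically zero or strictly positive, such that
$$N^{1/D}e_{N,r}=\mathcal P(\log N)+o(1).$$

**(b)** $\mathcal P>0$ if and only if
$$\inf_k\sum_{Q\in\mathcal D_k}\big(2^{-kr}\nu(Q)\big)^q>0\quad(r>0),\qquad\inf_k\,(H_k-Dk\log2)>-\infty\quad(r=0).\tag{$*$}$$

**(c)** If $(*)$ holds, there is a unique probability $m$ on $K$ with $f_im\ll m$ and
$$\sum_iw_iJ_i^{1/q}=1\quad m\text{-a.e.},\qquad\text{where }J_i=\frac{df_im}{dm}.\tag{1.2}$$

**(d)** Assume $(*)$. Call the system *lattice* if there are a real $\theta\ne0$ and a measurable $\xi:K\to\{|z|=1\}$ with $\xi\circ f_i=(J_i\circ f_i)^{\mathrm i\theta}\xi$ $m$-a.e. for all $i$. If it is not lattice, then $\lim_NN^{1/D}e_{N,r}$ exists in $(0,\infty)$, and
$$\frac1N\sum_{a\in A_N}\delta_a\to m\quad\text{weakly}$$
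for every sequence of $N$-point sets $A_N$ with error $(1+o(1))e_{N,r}$.

Equation (1.2) contains both known point densities. If ν has density $h$, then $m\propto h^{d/(d+r)}dx$. Under the open set condition, $m$ is self-similar with weights $w_i^q$. For $r=0$ we have $m=\nu$.

The zero case occurs. The maps $x/3$, $(x+1)/3$, $(x+\sqrt2)/3$ with equal weights give a singular measure of dimension one [Ke, H], so $D=1$ and $Ne_{N,r}\to0$. I do not determine when $\mathcal P$ is constant in the lattice case. It is constant for Lebesgue measure on an interval, and non-constant for the Cantor measure with $r=2$.

**Corollary 2.** Under the weak separation condition, $\mathcal P>0$ for all $r\ge0$. For the Bernoulli convolution with ratio $(\sqrt5-1)/2$, both conclusions of (d) hold for all $r\ge0$.

This Bernoulli convolution has equal ratios and equal weights, so it is arithmetic in the classical sense. Its overlaps remove the oscillation.

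**Theorem 3.** Let $d=r=1$. Let $\mathcal N(t)$ count the eigenvalues below $t$ of $-y''=\lambda y\nu$, with Dirichlet conditions on a bounded interval containing $K$. If $(*)$ fails, then $\mathcal N(t)=o(t^q)$. If $(*)$ holds, then for some $\ell>0$ the sequence $e^{-q(u+k\ell)}\mathcal N(e^{u+k\ell})$ converges to a positive ℓ-periodic function of $u$, at each continuity point of that function. In the non-lattice case, $\mathcal N(t)\sim ct^q$ with $c>0$.

Without overlaps this is due to Solomyak and Verbitsky [SV]; see [E] for higher dimensions. For arbitrary overlaps, the exponent was found in [KN2].

### Method and conventions

We construct $m$ by Patterson's method. We then prove a renewal theorem for the cocycle $\log J_i$, which is only known to be measurable, by an argument in the spirit of Krieger's ratio set. Supermartingales show that blow-ups of ν along the past of an $m$-typical point converge. (For averaged scaling limits at ν-typical points, see [BKPW].)

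To localise the quantization problem we borrow the Lagrangian formulation [GLL], the facility-location radius of Mettu and Plaxton [MP], Arora's random grids, and the threshold partitions of [KN1].

Balls $B(x,s)$ are open, and $B_R=B(0,R)$. After rescaling, $|f_i(0)|<1-s_i$. Thus $K\subset B_1$ and $f_iB_R\subset B_R$ for $R\ge1$. For a word $a$, the symbols $f_a,s_a,p_a,w_a$ denote compositions or products. An *antichain* is a set of words none of which is a prefix of another. The antichain of shortest words with $s_a\le s$ is $\mathcal W(s)$. We write $|g|$ for the ratio of a similarity and $|Q|$ for the side of a cube. Constants $c,C>0$ may change from line to line, and $C_L$ may also depend on $L$.

## 2. Local scales and the measure m

Some two words of equal length have disjoint images of $K$, and a small ball misses one of them. So $\sup_x\nu(B(x,s))\le(1-c)\sup_x\nu(B(x,Cs))$ for small $s$. Hence $\nu(B(x,s))\le Cs^\alpha$ for some $\alpha>0$. Applying this to the pieces $f_a\nu$, $a\in\mathcal W(s'/20)$, that meet $B(x,s)$ gives

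$$\nu(B(x,s))\le C(s/s')^\alpha\,\nu(B(x,s'))\qquad(0<s\le s'\le10).\tag{2.1}$$

Define
$$\mathcal C_t(A)=t\int\psi(d(x,A))\,d\nu+\#A,\qquad\Phi(t)=\inf_A\mathcal C_t(A).$$
For $t>1$ let $\rho_t(x)=\sup\{s:ts^r\nu(B(x,s))\le1\}$. This function is positive and 1-Lipschitz, and it decreases to zero uniformly on $K$ as $t\to\infty$. With $\rho=\rho_t(x)$, the definition and (2.1) give

$$t\rho^r\nu(B(x,\rho))\le1\le t\rho^r\nu(\bar B(x,\rho)),\qquad\rho_{t/L}\le C_L\rho_t\ \text{ on }K\quad(t>L\ge1).\tag{2.2}$$

We use three counting functions.

* $n(t)=\#\Gamma_t$, where $\Gamma_t\subset K$ is a largest set whose balls $B(x,\rho_t(x)/10)$ are disjoint.
* $n^*(t)$ is the largest number of disjoint balls $B(x,5\rho_t(x))$ with $x\in K$.
* $h(t)$ is the largest number of cubes with $|Q|\le1$ and $t|Q|^r\nu(Q)>1$ in any nested dyadic grid.

By maximality, the balls $B(x,\rho_t(x)/4)$, $x\in\Gamma_t$, cover $K$, and $d(\cdot,\Gamma_t)\le\rho_t$ on $K$.

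For $r>0$ we have
$$n^*(t)\le\Phi(t)\le Cn(t).\tag{2.3}$$
For the upper bound take $A=\Gamma_t$. For the lower bound, each ball $B(x,5\rho_t(x))$ either meets $A$ or contributes at least 1 to the first term of $\mathcal C_t(A)$.

For $r=0$, a small $c_0>0$ and every $A$, we have
$$t\int\log_+\frac{c_0\rho_t(x)}{d(x,A)}\,d\nu(x)\le\frac{\#A}2.\tag{2.4}$$
Indeed, by (2.1) a point $a$ contributes at most $t\int_0^{2c_0\rho_t(a)}\nu(B(a,s))\,ds/s\le Cc_0^\alpha$.

**Lemma 2.1.** (i) For $1<t'\le t$ and $\Lambda\ge1$, at most $C\Lambda^dn(t')$ points $x\in\Gamma_t$ satisfy $\rho_{t'}(x)\le\Lambda\rho_t(x)$.

(ii) If $n^*(t)$ is $O(t^q)$, or $o(t^q)$, then so are $n(t)$ and $h(t)$.

*Proof.* (i) For $z\in\Gamma_{t'}$, the points in question that lie in $B(z,\rho_{t'}(z)/4)$ are $c\rho_{t'}(z)/\Lambda$-separated.

(ii) By (i), all but $Cn(t/L)$ points of $\Gamma_t$ satisfy $\rho_{t/L}>20\rho_t$. Suppose two such points $x,x'$ have intersecting $5\rho_t$-balls, with $\rho_t(x')\le\rho_t(x)$. Then
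$$C_L\rho_t(x')\ge\rho_{t/L}(x')\ge10\rho_t(x).$$
By a volume comparison, each of these balls meets at most $C_L$ others. Thus $n(t)\le C_Ln^*(t)+Cn(t/L)$. Choose $L$ with $CL^{-q}\le1/2$ and iterate.

Now let $Q$ be counted by $h(t)$, and take $x\in Q\cap K$. Then $\rho_t(x)\le\sqrt d|Q|$. Apart from boundedly many cubes, (2.2) provides $t'=2^{-j}t>2$ with $\rho_{t'}(x)\asymp|Q|$. Each point of $\Gamma_{t'}$ accounts for boundedly many such cubes. So $h(t)\le C+C\sum_{j\ge0,\,2^{-j}t>2}n(2^{-j}t)$. ∎

**Lemma 2.2.** Let $r>0$. Either $n^*(t)=o(t^q)$, or there is a probability $m$ on $K$ with $f_im\ll m$ and $\sum_iw_iJ_i^{1/q}\le1$.

*Proof.* Put $H(x,s)=s^r\nu(B(x,s))$. Let $\mu_\delta$ have density $\int_\delta^1H(x,s)^qs^{-d-1}ds$, and let $Z(\delta)$ be its mass. Since $\beta(q)=rq$, we have $Z(\delta)\le\delta^{-o(1)}$.

A ball $B(x,5\rho)$ counted by $n^*(t)$ contributes at least $ct^{-q}$ to $Z(0)$ through the region $\{(y,s):|y-x|<\rho,\ 2\rho<s<3\rho\}$. These regions are disjoint, and ρ tends to zero uniformly. So $Z(0)<\infty$ implies $n^*(t)=o(t^q)$.

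If $Z(0)=\infty$, the growth bound lets us choose $\delta_j\to0$ with $Z(j\delta_j)/Z(\delta_j)\to1$. Let $m$ be a weak limit point of $\mu_{\delta_j}/Z(\delta_j)$. It is carried by $K$.

We have $H(x,s)=\sum_iw_iH(f_i^{-1}x,s/s_i)$, and the maps $(x,s)\mapsto(f_i^{-1}x,s/s_i)$ preserve $s^{-d-1}dx\,ds$. Also, for $z_i\ge0$,
$$\Big(\sum z_i\Big)^q=\max\sum\theta_i^{1-q}z_i^q,$$
where the maximum is over probability vectors $(\theta_i)$. Hence $m\ge\sum\theta_i^{1-q}w_i^qf_im$ for each such vector. Pass to densities and optimise pointwise. ∎

For $r=0$ take $m=\nu$. In both cases, Minkowski's inequality gives, for Borel $\chi\ge0$,
$$\Big(\int\chi\,dm\Big)^{1/q}\ge\sum_iw_i\Big(\int\chi\circ f_i\,dm\Big)^{1/q}.\tag{2.5}$$
Iterating, we obtain
$$m(E)^{1/q}\ge\sum_{a\in\mathcal A}w_a\quad\text{for every antichain }\mathcal A\text{ with all }f_aK\subset E.\tag{2.6}$$
For $x\in K$ and large $t$, let $\mathcal A(x,t)$ consist of the $a\in\mathcal W(\rho_t(x))$ for which $f_aK$ meets $\bar B(x,\rho_t(x))$. By (2.2),
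$$f_aB_2\subset B(x,5\rho_t(x))\ \text{ for these }a,\qquad\sum_{a\in\mathcal A(x,t)}w_a\ge c/t.\tag{2.7}$$
So $m(B(x,5\rho_t(x)))\ge ct^{-q}$. Consequently, in all cases, **$n^*$, $n$ and $h$ are $O(t^q)$**.

For $r=0$, using $\Gamma_t$ and (2.4) we get
$$\Phi(t)=t\int\log\rho_t\,d\nu+O(t),\qquad\Phi(t)=\min_{N\le Ct}\,(tV(N)+N).\tag{2.8}$$

## 3. Localisation

Take a random nested dyadic grid on ℝ^d, comprising all scales. Its orientation is uniform, its log-scale is uniform modulo $\log2$, and its position is uniform at every level. Its law is then invariant under similarities. Write $\mathbf E$ for expectation over the grid.

For $t>L\ge1$ let $\mathcal Q(t,L)$ be the partition into maximal cubes with $t|Q|^r\nu(Q)\le L$. Let $Q(x)$ be the cube containing $x$. Comparing $Q(x)$ and its parent with balls gives
$$d(x,\partial Q(x))\le\rho_{t/L}(x)\le2\sqrt d\,|Q(x)|,\qquad\Pr\big(d(x,\partial Q(x))\le z\rho_{t/L}(x)\big)\le Cz.\tag{3.1}$$
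The last bound holds because $\partial Q(x)$ lies in the grid hyperplanes of the finest level whose side is at least $\rho_{t/L}(x)/(2\sqrt d)$.

Define local problems in which the boundary is free of charge:
$$\mathcal C(\mu,Q,A)=\int_Q\psi(d(x,A\cup\partial Q))\,d\mu+\#(A\cap Q),\qquad\phi(\mu,Q)=\inf_A\mathcal C(\mu,Q,A).$$
For $Q\in\mathcal Q(t,L)$,
$$\mathcal C(t\nu,Q,A)\ge\mathcal C(t\nu,Q,\emptyset)+\tfrac12\#(A\cap Q)-C_Lt|Q|^r\nu(Q).\tag{3.2}$$
This is trivial for $r>0$. For $r=0$ it follows from (2.4) and the bound $d(x,\partial Q)\le C_L\rho_t(x)$.

**Lemma 3.1.** Let $\varepsilon>0$. For all large $L$, and then all large $t$, there are a set Γ and a random variable $\mathcal R\ge0$ with $\#\Gamma\le\varepsilon t^q$ and $\mathbf E\mathcal R\le\varepsilon t^q$ such that, for all $A$,
$$\sum_Q\mathcal C(t\nu,Q,A)\le\mathcal C_t(A),\qquad\mathcal C_t(A\cup\Gamma)\le\sum_Q\mathcal C(t\nu,Q,A)+\#\Gamma+\mathcal R.$$
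The sums run over $\mathcal Q(t,L)$. In particular,
$$0\le\Phi(t)-\mathbf E\sum_Q\phi(t\nu,Q)\le2\varepsilon t^q.$$

*Proof.* Take $\Gamma=\Gamma_{\delta t}$ with δ small, let $L\ge1/\delta$, and put
$$\mathcal R=t\int\big(\psi(\rho_{\delta t}(x))-\psi(d(x,\partial Q(x)))\big)_+\,d\nu.$$
Both inequalities hold because ψ is increasing and $d(\cdot,\Gamma)\le\rho_{\delta t}$ on $K$. By (3.1), (2.2) and Lemma 2.1(i),
$$\mathbf E\mathcal R\le Ct\int\frac{\rho_{\delta t}^{\,r+1}}{\rho_{t/L}}\,d\nu\le\frac C\delta\sum_{x\in\Gamma}\frac{\rho_{\delta t}(x)}{\rho_{t/L}(x)}\le\frac C\delta\Big(\frac{n(\delta t)}\Lambda+\Lambda^dn(t/L)\Big).$$
Choose Λ large and then $L$ large. ∎

## 4. A Markov chain and the dichotomy

Let Σ be the one-sided sequence space, σ the shift and $\pi:\Sigma\to K$ the coding map. Put $J_a=df_am/dm$ and $\gamma_a=w_aJ_a^{1/q}$. Then $\gamma_{ab}(x)=\gamma_a(x)\gamma_b(f_a^{-1}x)$. Also $J_a\circ f_a>0$ $m$-a.e., and
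$$\int(J_a\circ f_a)^{-1}dm=m(J_a>0)\le m(f_aK).\tag{4.1}$$

Suppose $m$ solves (1.2). Choose $x$ with law $m$. Then choose $\omega\in\Sigma$ by giving each cylinder $[a]$ probability $\gamma_a(x)$. Let $\mathbb P$ be the law of ω. Almost surely $x=\pi\omega$. Define
$$S_n(\omega)=q^{-1}\log J_{\omega|n}(\pi\omega),\qquad S^a(\omega)=S_{|a|}(a\omega).$$
The $S_n$ are the Birkhoff sums of $S_1$, and $S_1\le C_0:=\max_i\log(1/w_i)$. A change of variables gives
$$\mathbb P(aE)=w_a\int_Ee^{(1-q)S^a}d\mathbb P.\tag{4.2}$$
For $r=0$, therefore, $\mathbb P$ is the Bernoulli measure.

Let $G$ be the similarity group. Call $Y:G\to[0,\infty)$ *superharmonic* if $Y(g)\ge\sum_iw_iY(f_i^{-1}g)$. By self-similarity and (2.5), examples are
$$|g|^r,\qquad|g|^r\int\chi\circ g^{-1}d\nu,\qquad\Big(\int\chi\circ g^{-1}dm\Big)^{1/q}.\tag{4.3}$$
We have $\gamma_{\omega|n}(x)e^{-S_n}=w_{\omega|n}$. Hence, conditionally on $x$ and for any $g$,
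$$e^{-S_n}Y(f_{\omega|n}^{-1}g)\ \text{ is a nonnegative supermartingale.}\tag{4.4}$$

**Condition (T).** There are $u_j\to\infty$ and antichains $\mathcal A_j$ such that:

* (T1) $m(f_aB_2)\le Ce^{-qu_j}$ for $a\in\mathcal A_j$.
* (T2) $\mathbb P[a]\le Cw_ae^{(1-q)u_j}$ for $a\in\mathcal A_j$, and $\sum_{a\in\mathcal A_j}w_ae^{(1-q)u_j}\ge c$.
* (T3) The variables $S^a-u_j$ ($j\ge1$, $a\in\mathcal A_j$) form a tight family under $\mathbb P$.

By (T1) and (2.6), the minimal word length in $\mathcal A_j$ tends to infinity. By (4.2), condition (T) has the following consequence. For each $\varepsilon>0$ there are $L_\varepsilon,c_\varepsilon>0$ such that $\mathbb P(E)\ge\varepsilon$ implies, for all $j$,
$$\mathbb P\big(\exists n:\ \omega|n\in\mathcal A_j,\ |S_n-u_j|\le L_\varepsilon,\ \sigma^n\omega\in E\big)\ge c_\varepsilon.\tag{4.5}$$

**Lemma 4.1.** Let $r>0$ and suppose $\Phi(t)\ne o(t^q)$. Then the measure of Lemma 2.2 solves (1.2), and every solution satisfies (T).

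*Proof.* Let $m$ satisfy the inequality of Lemma 2.2. By (2.3) and Lemma 2.1, $n^*(t_j)\ge ct_j^q$ for some $t_j=e^{u_j}\to\infty$. At least half of the corresponding balls have $m$-mass at most $Ct_j^{-q}$. Let $\mathcal A_j$ be the union of their families $\mathcal A(x,t_j)$. By (2.7), this antichain satisfies (T1) and the second part of (T2).

Regard $(\gamma_a(x))$ as a chain with killing, and let $\kappa(x)$ be the probability of ever being killed. The probability of being killed after passing through $\mathcal A_j$ tends to zero, because the word lengths tend to infinity. Averaged over $m$, this probability equals
$$\sum_{a\in\mathcal A_j}w_a\int(J_a\circ f_a)^{1/q-1}\kappa\,dm.$$
By (4.1), $J_a\circ f_a\ge c\varepsilon e^{qu_j}$ outside a set of measure ε. So the sum is at least $c(\varepsilon)(\int\kappa\,dm-\varepsilon)$, with $c(\varepsilon)>0$ independent of $j$. Hence $\kappa=0$ a.e., which gives (1.2).

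Now let $m$ be any solution. Discard the words with $\mathbb P[a]>C'w_ae^{(1-q)u_j}$. This reduces the sum in (T2) by at most $1/C'$, so (T2) holds for large $C'$. By (4.1) and (4.2), both $e^{-q(S^a-u_j)}$ and $e^{(1-q)(S^a-u_j)}$ now have bounded expectation. This gives (T3). ∎

**The case $r=0$.** Put $b(u)=-e^{-u}\Phi(e^u)-u/D$. Fix a continuous, radially nonincreasing $\chi_0$ with $1_{B_2}\le\chi_0\le1_{B_3}$. Define
$$I_n=-\log\int\chi_0\circ f_{\omega|n}^{-1}\,d\nu,\qquad\tau(u)=\min\{n\ge0:I_n\ge u\},\qquad X_u=S_{\tau(u)}-u.$$
The sequence $I_n$ is nondecreasing and $0\le I_n\le C_0n$. By (2.1),
$$I_{n+k}\ge I_n+ck-C,\qquad(\tau(u)-n)_+\le C+C(u-I_n)_+.\tag{4.6}$$
For $u>0$, comparison with balls centred at $\pi\omega$ gives
$$s_{\omega|\tau(u)}\le\rho_{e^u}(\pi\omega)\le Cs_{\omega|\tau(u)}.\tag{4.7}$$
Since $S_1\circ\sigma^n$ is independent of $\omega|n$, formula (1.1) gives Wald's identity
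$$\mathbb ES_\tau=D\,\mathbb E\log(1/s_{\omega|\tau})\tag{4.8}$$
for every bounded stopping time τ of the letters. Together with (2.8) and (4.7), this gives
$$b(u)=\mathbb EX_u/D+O(1).$$

By (4.1), $\mathbb Ee^{-X_u}\le1$. So if $b(u)\not\to\infty$, then
$$\sup_j\mathbb E|X_{u_j}|<\infty\quad\text{for some }u_j\to\infty.\tag{4.9}$$
In that case (T) holds. Indeed, let $\mathcal A_j$ consist of the stopping words $a$ of $\tau(u_j)$ for which $\mathbb E|S^a-u_j|$ is at most twice this supremum.

**The null case.** By this we mean $\Phi(t)=o(t^q)$ if $r>0$, and $b(u)\to\infty$ if $r=0$. In the null case $N^{1/D}e_{N,r}\to0$. To see this, take $t=N^{1/q}$ if $r>0$, and $t=N/C$ with $C$ from (2.8) if $r=0$. For large $N$ the minimising cardinality is at most $N$, so $V(N)\le\Phi(t)/t$. For $r>0$ note that $1/q-1=r/D$.

*In Sections 5–7 we assume that we are not in the null case.* Thus (1.2) and (T) hold.

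## 5. A renewal theorem

Let $T(\omega,u)=(\sigma\omega,u-S_1(\omega))$ on $\Sigma\times\mathbb R$. This map is nonsingular for $\mathbb P\times\mathrm{Leb}$.

**Lemma 5.1.** The shift σ is ergodic. There is $\ell>0$ such that every bounded $T$-invariant function is ℓ-periodic in $u$.

*Proof.* By (4.5), a positive-measure set of points $\omega^*$ have prefixes $a_j\in\mathcal A_j$ for infinitely many $j$. Let Ξ be a measurable map from Σ to a separable space with a bounded metric. By martingale convergence, for almost every such $\omega^*$ the mean of $\operatorname{dist}(\Xi,\Xi(\omega^*))$ over $[a_j]$ tends to zero. Then (4.2), (T2) and (T3) give, along these $j$,
$$\Xi(a_j\omega)\to\Xi(\omega^*)\quad\text{in }\mathbb P\text{-probability}.\tag{5.1}$$
Applied to σ-invariant Ξ, this proves ergodicity.

Choose a sequence $(\Psi_i)$ dense, for local convergence in measure, among the $T$-invariant functions bounded by 1. Put
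$$\Xi(\omega)=(\Psi_i(\omega,\cdot))_i\in L^1_{\rm loc}(\mathbb R)^{\mathbb N}.$$
Then $\Xi(a\omega)$ is the translate of $\Xi(\omega)$ by $S^a(\omega)$. The closed group of periods of $\Xi(\omega)$ is σ-invariant, so it is a.e. constant. We show that it is nontrivial at a typical $\omega^*$ as above.

Take $M$ words with disjoint images of $K$. Along a subsequence, one of them, say $b$, satisfies $m(f_{a_jb}K)\le Ce^{-qu_j}/M$. Put $\ell_j=S^{a_jb}-S^{a_j}$. If $M$ is large, (4.1) and (T3) give $\mathbb P(\ell_j\ge1)\ge1/4$. The $\ell_j$ are tight, because $S^{a_jb}(\omega)=S^{a_j}(b\omega)+S^b(\omega)$ and $\omega\mapsto b\omega$ is nonsingular.

By (5.1), both $\Xi(a_j\omega)$ and its $\ell_j$-translate $\Xi(a_jb\omega)$ tend to $\Xi(\omega^*)$ in probability. Choose points $\omega^{(j)}$ along which both converge and $\ell_j(\omega^{(j)})$ stays in a compact subset of $[1,\infty)$. Any limit point of $\ell_j(\omega^{(j)})$ is a period of $\Xi(\omega^*)$. ∎

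**Lemma 5.2.** There is a σ-invariant probability $\bar{\mathbb P}$ equivalent to $\mathbb P$, and $0<\int S_1\,d\bar{\mathbb P}\le C_0$.

*Proof.* For $r=0$ take $\bar{\mathbb P}=\mathbb P$ and use (1.1).

Let $r>0$. Apply (4.4) with $Y=|g|^r$. This gives $\liminf S_n/n>0$ a.s. For $\tau_j=\min\{n:S_n\ge u_j\}$, the maximal inequality also gives
$$\mathbb P(S_{\tau_j+k}\ge u_j+ck-z\ \text{ for all }k\ge0)\ge1-e^{-z}.\tag{5.2}$$
Taking limits along free ultrafilters, define
$$\lambda(E)=\lim_N\lim_j\frac1N\sum_{n<N}\mathbb P(\sigma^{\tau_j+n}\omega\in E).$$
This is a finitely additive invariant probability that vanishes on null sets. We claim that $\mathbb P(E)\ge\varepsilon$ implies $\lambda(E)\ge c'_\varepsilon>0$.

Put $L=L_\varepsilon+1$ and
$$\Psi(\omega,u)=1\{\exists n\ge0:\ \sigma^n\omega\in E,\ |S_n-u|\le L\}.$$
We have $\Psi=\Psi\circ T$ where $u>L$. So every weak* limit point of $\Psi(\cdot,\cdot+u_j)$ is $T$-invariant, hence ℓ-periodic. Let $\ell'>2L$ be a multiple of ℓ. By (4.5), for every $k$,
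$$\liminf_j\int_0^1\mathbb E\Psi(\cdot,u_j+k\ell'+v)\,dv\ge c_\varepsilon.$$

For fixed $v$, the witnesses $n$ belonging to $k=1,\dots,N$ are distinct and at least $\tau_j$. By (5.2), outside probability $c_\varepsilon/2$ they are all below $\tau_j+C_\varepsilon N$. Hence $\lambda(E)\ge c_\varepsilon/(2C_\varepsilon)$, which proves the claim.

Put $\bar{\mathbb P}(E)=\inf\{\sum_i\lambda(E_i):E\subset\bigcup_iE_i\}$. This is the largest countably additive measure below λ. By the claim, it is equivalent to $\mathbb P$. Maximality gives $\sigma\bar{\mathbb P}\le\bar{\mathbb P}$, and equality follows because the masses agree. Normalise it. Birkhoff's theorem gives the last assertion. ∎

Let $(\hat\Sigma,\hat{\mathbb P})$ be the two-sided extension of $(\Sigma,\bar{\mathbb P})$. Write $\omega=(\omega_1,\omega_2,\dots)$ for the future of $\hat\omega$. Put $R_k=S_k\circ\sigma^{-k}$ and $S_{-k}=-R_k$. Then $S_n\to\pm\infty$ as $n\to\pm\infty$.

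On $\hat\Sigma\times\mathbb R$, the map $T$ is invertible and preserves $\mathbb M=\hat{\mathbb P}\times\mathrm{Leb}$. It has the fundamental domain
$$\Omega=\{(\hat\omega,u):\ \sup_{n<0}S_n<u\le0\},\qquad\mathbb M(\Omega)\le C_0.$$
Translations in $u$ commute with $T$, so they preserve this finite measure on the orbit space.

For $E\subset\hat\Sigma\times\mathbb R$ let $[E]=\bigcup_{n\in\mathbb Z}T^nE$. Then $\mathbb M([E]\cap\Omega)\le\mathbb M(E)$. The strip $\hat\Sigma\times[0,1]$ induces a finite absolutely continuous measure on the orbit space. Using translation invariance, we get
$$\sup_u\mathbb M\big([E]\cap(\hat\Sigma\times[u,u+1])\big)\to0\quad\text{as }\mathbb M(E)\to0.\tag{5.3}$$

Call a bounded measurable function Ψ on $\Sigma\times\mathbb R$ *local* if $\Psi\circ T^{-k}$ converges $\mathbb M$-a.e. as $k\to\infty$.

**Proposition 5.3.** If Ψ is local, then $\Psi(\omega,u+k\ell)$ converges weak* in $L^\infty(\Sigma\times\mathbb R)$, as $k\to\infty$, to a function that is ℓ-periodic in $u$. In the non-lattice case the limit is constant.

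*Proof.* The function $\hat\Psi=\lim_k\Psi\circ T^{-k}$ is $T$-invariant. The sets
$$E_N=\{z\in\Omega:\ \sup_{k\ge N}|\Psi(T^{-k}z)-\hat\Psi(z)|>\varepsilon\}$$
have measure tending to zero. For fixed $\hat\omega$ and large $u$, the index $n$ with $T^n(\hat\omega,u)\in\Omega$ exceeds $N$. Then $|\Psi-\hat\Psi|\le\varepsilon$ at $(\hat\omega,u)$, unless this point lies in $[E_N]$. By (5.3), $(\Psi-\hat\Psi)(\cdot,\cdot+u)\to0$ locally in measure as $u\to\infty$.

Let $U$ be translation by ℓ. It is unitary on the $T$-invariant functions with the norm of $L^2(\Omega)$. For uniformly bounded invariant functions, weak convergence in this space is the same as weak* convergence in $L^\infty(\mathbb M)$.

By the first paragraph, each weak limit point of $U^k\hat\Psi$ depends only on $(\omega,u)$. By Lemma 5.1 it is fixed by $U$. It has the same inner products with $U$-fixed vectors as $\hat\Psi$ does. So it is the orthogonal projection of $\hat\Psi$ onto those vectors. This proves convergence.

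Suppose the limit is not constant. By ergodicity, it has a Fourier coefficient $\xi(\omega)$ of frequency $\theta\ne0$ and constant nonzero modulus, and this satisfies $\xi=e^{\mathrm i\theta S_1}\xi\circ\sigma$. Put $\bar\xi(x)=\mathbb E[\xi\mid\pi\omega=x]$. Then
$$e^{\mathrm i\theta S_n}\bar\xi(\pi\sigma^n\omega)=\mathbb E[\xi\mid\pi\omega,\ \omega|n]\to\xi.$$
Recurrence gives $|\bar\xi|=|\xi|$, so $\xi=\bar\xi\circ\pi$. Hence the system is lattice. ∎

## 6. Convergence of blow-ups

Put $F_k=f_{\omega_{-k+1}}\circ\cdots\circ f_{\omega_0}$ and
$$\nu_k=e^{R_k}|F_k|^r\,F_k^{-1}\nu,\qquad m_k=e^{qR_k}F_k^{-1}m.$$

**Proposition 6.1.** Almost surely, $\nu_k$ and $m_k$ converge vaguely to locally finite measures $\nu_\infty$ and $m_\infty$ whose supports contain $K$. For $r=0$,
$$\hat{\mathbb P}\big(\sup_k\nu_k(B_3)>z\,\nu_\infty(B_6)\big)\le C/z.\tag{6.1}$$

*Proof. Step 1: boundedness.* Let $U_x$ be the largest open ball centred at $x=\pi\omega$ whose $m$-mass is at most the bound in (T1). By (4.4),
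$$M_i=e^{-S_i}m(f_{\omega|i}^{-1}U_x)^{1/q}$$
is a supermartingale with $M_0\le Ce^{-u_j}$. By (4.5) and the maximal inequality, the following hold together with probability at least $c$:
$$\omega|n\in\mathcal A_j\ \text{ for some }n,\qquad|S_n-u_j|\le C,\qquad\sup_iM_i\le Ce^{-u_j}.$$
On this event $B(x,s_{\omega|n})\subset f_{\omega|n}B_2$, so $B(x,s_{\omega|n})\subset U_x$. Therefore, for $k\le n$,
$$m_k(\sigma^n\hat\omega)\big(B(\pi\sigma^n\omega,1)\big)\le(e^{S_n}M_{n-k})^q\le C_1.$$

Let $E_N=\{\hat\omega:m_k(B(\pi\omega,1))\le C_1\text{ for all }k\le N\}$. For large $j$, we have shown that $[E_N\times[-C,C]]$ meets $\hat\Sigma\times[u_j,u_j+1]$ in measure at least $c$. By (5.3), $\inf_N\hat{\mathbb P}(E_N)>0$. So $E=\bigcap_NE_N$ has positive measure.

Almost every $\hat\omega$ has $\sigma^{-n}\hat\omega\in E$ for infinitely many $n$. Also
$$m_{n+k}(\hat\omega)=e^{qR_n}F_n^{-1}m_k(\sigma^{-n}\hat\omega).\tag{6.2}$$
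For these $n$, the sequence $(m_k)$ is therefore bounded on $B(\pi\omega,1/|F_n|)$. So it is bounded on every ball. Finally, (2.6) applied to words of $\mathcal W(|F_k|)$ gives $\nu_k(B_R)\le Cm_k(B_{R+2})^{1/q}$.

*Step 2: time reversal.* Let $Y$ be superharmonic, let $\mathcal K\subset G$ be a compact neighbourhood of the identity, and let $dh$ be left Haar measure. Put
$$Y_k=e^{R_k}Y(F_kh),\qquad k(s)=\min\{k:|F_k|\le s\}\quad(s<1).$$
Let Π be a Borel set of finite sequences that is invariant under multiplication by positive constants. Suppose every nonnegative supermartingale has an initial segment in Π with probability at most ε. We claim that
$$(\hat{\mathbb P}\times dh)\{(\hat\omega,h):h\in\mathcal K,\ (Y_{k(s)},\dots,Y_1,Y_0)\in\Pi\}\le\eta(\varepsilon).\tag{6.3}$$
Here η does not depend on $s$ or Π, and $\eta(\varepsilon)\to0$ as $\varepsilon\to0$. If $r=0$, then $\eta(\varepsilon)=C\varepsilon$.

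On $\{k(s)=n\}$ substitute $\hat\omega'=\sigma^{-n}\hat\omega$ and $g=F_nh$. This preserves the measure, and
$$Y_{n-i}=e^{S_n(\omega')}\cdot e^{-S_i(\omega')}Y(f_{\omega'|i}^{-1}g).$$
So the sequence is a multiple of an initial segment of (4.4). For a given $\omega'$ only boundedly many $n$ occur, because $s_{\omega'|n}\asymp s$. The element $g$ lies in
$$\{g:\ |g|\asymp s,\ |g^{-1}\pi\omega'|\le C\}.$$
This set depends only on $s$ and $\pi\omega'$, and it has bounded Haar measure.

If $\omega'$ has law $\mathbb P$, conditioning on $\pi\omega'$ now gives the bound $C\varepsilon$. Since $\bar{\mathbb P}\ll\mathbb P$, with equality for $r=0$, the claim follows.

*Step 3: convergence.* Fix $0<\alpha_1<\alpha_2$ and $L$. Let $\Pi_N$ consist of the sequences that, for some $\lambda>0$, start at or below $L\lambda$ and upcross $[\lambda\alpha_1,\lambda\alpha_2]$ at least $N$ times.

A nonnegative supermartingale starting at 1 stays below $z$ with probability at least $1-1/z$. On that event $1/L\le\lambda\le z/\alpha_2$, so $[\lambda\alpha_1,\lambda\alpha_2]$ contains one of finitely many fixed intervals. Doob's upcrossing inequality shows that the ε belonging to $\Pi_N$ tends to zero.

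In (6.3) let $s\to0$ and then $N\to\infty$. Varying $\alpha_1,\alpha_2,L$ over the rationals, we find that $Y_k$ converges almost everywhere on the set where it is bounded.

Apply this to the last two functions in (4.3), for a countable dense family of nonnegative $\chi\in C_c(\mathbb R^d)$. Step 1 gives boundedness. Choosing one typical $h$ gives vague convergence.

Finally, let Π be the property that some term exceeds $z$ times the first. Then (6.3) shows that $\{\sup_kY_k>z\lim_kY_k\}$ has measure at most $\eta(1/z)$. So $Y_0>0$ implies $\lim_kY_k>0$ a.e., which gives the assertion about supports. Taking $1_{B_4}\le\chi\le1_{B_5}$ and $\mathcal K$ small gives (6.1). ∎

## 7. Asymptotics of Φ

**Proposition 7.1.** There is a continuous ℓ-periodic function $P$, constant in the non-lattice case, such that
$$e^{-qu}\Phi(e^u)=P(u)+o(1)\ \text{ with }P>0\quad(r>0),\qquad b(u)=P(u)+o(1)\quad(r=0).$$

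Below, $t=e^u$ and $Q=Q(\pi\omega)\in\mathcal Q(t,L)$. The functions $\Psi_L$ are given by the stated formulas for large $u$, and are zero otherwise.

### Proof for r > 0

Put
$$\Psi_L(\omega,u)=\mathbf E\,\frac{\phi(t\nu,Q)}{t^qm(Q)}.$$
Apply (2.6) to the shortest words with $f_aK\subset\operatorname{int}Q$. This gives $\int_Qd(x,\partial Q)^rd\nu\le Cm(Q)^{1/q}$. Hence
$$\phi(t\nu,Q)\le\min\{L,\ Ctm(Q)^{1/q}\}\le C_Lt^qm(Q).$$
So $\Psi_L$ is bounded, and $\mathbb E\Psi_L(\cdot,u)=t^{-q}\mathbf E\sum_Q\phi(t\nu,Q)$.

The law of the grid is invariant under $F_k$. Therefore, for large $k$,
$$\Psi_L\circ T^{-k}(\hat\omega,v)=\mathbf E\,\frac{\phi(e^v\nu_k,Q_k)}{e^{qv}m_k(Q_k)},$$
where $Q_k$ is the maximal cube containing $\pi\omega$ with $e^v|Q_k|^r\nu_k(Q_k)\le L$.

For almost every $v$ and almost every grid, all cube boundaries are null for $\nu_\infty+m_\infty$, and no cube has $e^v|Q|^r\nu_\infty(Q)=L$. By Proposition 6.1, $Q_k$ is then eventually a fixed cube, and the denominators have a positive limit. The numerators converge too: only sets with $\#A\le L$ compete, and their integrands are equicontinuous. Thus $\Psi_L$ is local.

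Proposition 5.3 and Lemma 3.1, with $L\to\infty$, show that $e^{-q(u+k\ell)}\Phi(e^{u+k\ell})$ converges weak* on bounded intervals. These functions are uniformly Lipschitz, since $\Phi(t)$ increases and $\Phi(t)/t$ decreases. So the convergence is locally uniform. The limit $P$ is periodic and not identically zero, and $e^{qu}P(u)$ is nondecreasing. Hence $P>0$. ∎

### Proof for r = 0

The measure $\nu_\infty$ inherits (2.1) at all scales. So it has no atoms and has infinite mass.

Write $f_{\hat\omega|n}=F_{-n}^{-1}$ for $n<0$. At the point $T^{-k}(\hat\omega,v)$, the number $\tau-k$ is the first $n\ge-k$ with
$$e^v\int\chi_0\circ f_{\hat\omega|n}^{-1}\,d\nu_k\le1.$$
For almost every $v$ this number is eventually a constant $\hat\tau$, and then $X\circ T^{-k}=S_{\hat\tau}-v$. So every bounded function of $X$ is local.

**Lemma 7.2.** The family $(X_u)_{u\ge0}$ is uniformly integrable, and $Z:=\log_+\sup_k\nu_k(B_3)$ is integrable.

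*Proof.* The negative parts are controlled by $\mathbb Ee^{-X_u}\le1$. Put
$$y_n=S_n-I_n=\log\int\chi_0\,d\nu_n(\sigma^n\hat\omega)\le Z\circ\sigma^n.$$

*Step 1: $Z$ is integrable.* By (4.6), $X_{u'}\le X_u+C(1+u'-u)$ for $u'\ge u$. So (4.9) gives $\mathbb E(X_u)_+\le C$ on the intervals $[u_j,u_j+\ell]$.

Let $\vartheta(z)=\min(z_+,M)$. By Proposition 5.3, $\int_U^{U+\ell}\mathbb E\vartheta(X_u)\,du$ converges as $U\to\infty$. Its limit is therefore at most $C$, independently of $M$.

By (4.6), $y_n\le X_u+C$ for $u\in[I_n-1,I_n]$, and these intervals have bounded overlap. Since $I_N\le C_0N$, it follows that
$$\limsup_N\frac1N\sum_{n\le N}\mathbb E\vartheta(y_n)\le C.$$
Stationarity, Proposition 6.1 and $M\to\infty$ show that $\log_+\nu_\infty(B_2)$ is integrable. By (6.2), $\nu_\infty(B_6)\le e^{C_0n}\nu_\infty(B_2)\circ\sigma^{-n}$ for a fixed large $n$. Now (6.1) gives $Z\in L^1$.

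*Step 2: uniform integrability on average.* For $M\ge0$ let $\Theta(z)=(z-M)_+^2/2$. We have $X_u=S_n-u$ on $(I_{n-1},I_n]$, and $y_0=0$. Hence
$$\int_0^{I_N}(X_u-M)_+\,du\le\sum_{n=1}^N\big[\Theta(y_{n-1}+C_0)-\Theta(y_n)\big]\le C_0\sum_{n<N}(y_n+C_0-M)_+.\tag{7.1}$$
So for $U\ge1$,
$$\frac1U\int_0^U\mathbb E(X_u-M)_+\,du\le C\,\mathbb E(Z+C_0-M)_+.\tag{7.2}$$

*Step 3: subadditivity.* We claim that for $u,v>0$,
$$X_{u+v}\le X_u+X_v\circ\sigma^{\tau(u)}+W,\qquad\mathbb EW^2\le C.\tag{7.3}$$
Let $a=\omega|\tau(u)$, $n=|a|+\tau(v)\circ\sigma^{|a|}$ and $\tau=\tau(u+v)$. Since $S_n-u-v=X_u+X_v\circ\sigma^{|a|}$, we may take
$$W=\sup_{k\ge0}(-S_k)\circ\sigma^\tau+C_0(\tau-n)_+.$$
The first term has an exponential moment. Indeed, $\sigma^\tau\omega$ has law $\mathbb P$, and (4.1) gives
$$\sum_k\mathbb Ee^{-S_k}\le\sum_k\max_{|a'|=k}\nu(f_{a'}K)<\infty.$$

For the second term, note that $y=\pi\sigma^{|a|}\omega$ has law ν and is independent of $a$. Let $U_y=B(y,\rho_{e^v}(y)/2)\subset B_2$. If $z\in U_y$, then $|y-z|<\rho_{e^v}(z)$. Fubini's theorem gives
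$$\mathbb E[\nu(f_aU_y)\mid a]\le e^{-v}\nu(f_aB_2)\le e^{-u-v}.$$
By (4.7), $f_aU_y\supset f_{\omega|n+k_0}B_3$ for a constant $k_0$. So $\mathbb Ee^{u+v-I_{n+k_0}}\le1$, and (4.6) proves (7.3).

Average (7.3) over $u+v=U$. Since $X_v\circ\sigma^{\tau(u)}$ has the law of $X_v$,
$$\mathbb E(X_U-3M)_+\le\frac2U\int_0^U\mathbb E(X_u-M)_+\,du+\frac CM.$$
By (7.2), the right side tends to zero as $M\to\infty$, uniformly in $U\ge1$. For $U\le1$ we have $X_U\le C$. ∎

Now put
$$\Psi_L(\omega,u)=\mathbf E\left[\log\frac{d(\pi\omega,\partial Q)}{s_{\omega|\tau(u)}}+\frac{\phi(t\nu,Q)-\mathcal C(t\nu,Q,\emptyset)}{t\nu(Q)}\right].$$
By (2.2), (3.1) and (4.7), the first term has uniformly exponential tails over the grid. By (3.2), the second lies in $[-C_L,0]$. So $\Psi_L$ is bounded.

It is also local. Along the blow-ups, both the cube and $\tau-k$ stabilise, as above. The numerator becomes
$$\inf_A\Big(\#A-e^v\int_Q\log_+\frac{d(x,\partial Q)}{d(x,A)}\,d\nu_k\Big).$$
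By (3.2), only sets with $\#A\le C_L$ compete. By (2.1), replacing $d(x,A)$ with $\max\{d(x,A),\delta\}$ changes the integral by $O(\delta^\alpha)$, uniformly in $k$. The modified integrands are equicontinuous, so the infimum converges.

Lemma 3.1 and (4.8) give, for large $L$ and then large $u$,
$$\big|\,b(u)-\mathbb EX_u/D+\mathbb E\Psi_L(\cdot,u)\,\big|\le2\varepsilon.$$
By Proposition 5.3 and Lemma 7.2, $b(u+k\ell)$ converges weak* on bounded intervals. By (2.8), $b$ is Lipschitz, so the convergence is locally uniform. This proves Proposition 7.1. ∎

## 8. Proof of Theorem 1

### Part (a)

In the null case, Section 4 gives $\mathcal P=0$. Otherwise put
$$\bar V(N)=\sup_{t>0}\frac{\Phi(t)-N}t\le V(N).$$
By Proposition 7.1, for large $N$ the supremum is attained at some $t=t_N$ with $t^q\asymp N$. We claim that
$$V(N)=\bar V(N)+o(t^{q-1}).\tag{8.1}$$

As a function of $1/t$, the expression $(\Phi(t)-N)/t$ is a locally finite minimum of affine functions with slopes $n-N$. So at $t=t_N$ the function $n\mapsto tV(n)+n$ has minimisers $N_1\le N\le N_2$. Choose sets $A_i$ with $\#A_i=N_i$ and $\mathcal C_t(A_i)\le\Phi(t)+1$.

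Apply Lemma 3.1 and fix a grid with $\mathcal R\le\varepsilon t^q$. Write
$$\operatorname{ex}_Q(A)=\mathcal C(t\nu,Q,A)-\phi(t\nu,Q)\ge0.$$
Then $\sum_Q\operatorname{ex}_Q(A_i)\le2\varepsilon t^q+1$. By (3.2), $\#(A_i\cap Q)\le5\varepsilon t^q$ for all $Q$, once $N$ is large.

If $N_1\ge N-\#\Gamma$, the set $A_1$ shows that
$$tV(N)+N\le\Phi(t)+C\varepsilon t^q.$$
Otherwise, replace $A_1$ by $A_2$ one cube at a time. Some intermediate set $A$ satisfies
$$N-\#\Gamma-5\varepsilon t^q\le\#A\le N-\#\Gamma,\qquad\sum_Q\operatorname{ex}_Q(A)\le4\varepsilon t^q+2.$$
By Lemma 3.1, $A\cup\Gamma$ gives the same bound. This proves (8.1).

Substituting $t=N^{1/q}e^v$, we obtain
$$N^{r/D}V(N)=\sup_v\big[e^{(q-1)v}P(v+q^{-1}\log N)-e^{-v}\big]+o(1)\qquad(r>0),$$
$$V(N)+\frac{\log N}D=\sup_v\big[-v/D-P(v+\log N)-e^{-v}\big]+o(1)\qquad(r=0).$$
Both suprema are continuous and $q\ell$-periodic in $\log N$, and the first is positive. This proves (a). It also shows that $\mathcal P>0$ exactly outside the null case, and that $\mathcal P$ is constant in the non-lattice case.

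### Part (b)

Let $\kappa(s)=\min\{n:s_{\omega|n}\le s\}$. Only boundedly many $n$ have $|F_n|\asymp s$. So, by stationarity, the law of $\sigma^{\kappa(s)}\hat\omega$ is at most $C\hat{\mathbb P}$.

Let $r>0$. In the null case $h(t)=o(t^q)$, by (2.3) and Lemma 2.1. Add the sums in $(*)$ over $k\le n$. The cubes with $2^{-kr}\nu(Q)\le2^{-nd/q}$ contribute $O(1)$. The others contribute at most $C\sum_{j\le nd/q+1}2^{-jq}h(2^j)=o(n)$. So $(*)$ fails.

Outside the null case, take $s=2\sqrt d\,2^{-k}$. The sum in $(*)$ is at least
$$c\int\frac{(s^r\nu(B(x,s)))^q}{m(B(x,s))}\,dm(x).$$
At $x=\pi\omega$ the integrand is at least $\zeta(\sigma^{\kappa(s)}\hat\omega)$, where
$$\zeta=\inf_n\frac{\nu_n(B(\pi\omega,1))^q}{m_n(B(\pi\omega,1/\min_is_i))}.$$
By Proposition 6.1, $\zeta>0$ a.s. Since $\bar{\mathbb P}$ and $\mathbb P$ are equivalent, the integral is bounded below. So $(*)$ holds.

Let $r=0$ and $s\asymp2^{-k}$. The standard comparison of balls with cubes gives $\mathbb EI_{\kappa(s)}=H_k+O(1)$. By (4.8),
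$$\mathbb Ey_{\kappa(s)}=Dk\log2-H_k+O(1).$$
Outside the null case, the left side is at most $C\mathbb EZ<\infty$, so $(*)$ holds.

Conversely, assume $(*)$. Since $\mathbb Ee^{-y_{\kappa(s)}}\le1$, we get $\mathbb E(y_{\kappa(s)})_+\le C$. Integrating in $\log(1/s)$ gives $\sum_{n<N}\mathbb E(y_n)_+\le CN$. Inequality (7.1) holds in every case. With $M=0$ it shows that $\mathbb EX_u\not\to\infty$, which excludes the null case.

### Part (c)

Existence is Lemma 4.1 for $r>0$, and $m=\nu$ for $r=0$. For $r=0$, equation (1.2) is the self-similarity equation, so the solution is unique.

Let $r>0$, and let $m_1,m_2$ be solutions. In terms of densities with respect to a dominating measure, (1.2) reads $m^{1/q}=\sum_iw_i(f_im)^{1/q}$. Hence the normalisation $m$ of $(m_1^{1/q}+m_2^{1/q})^q$ is also a solution.

For its chain, $(dm_1/dm)^{1/q}(\pi\sigma^n\omega)$ is a bounded martingale. The limit is shift invariant, so it is constant by Lemmas 4.1 and 5.1. Thus $m_1=m$, and likewise $m_2=m$.

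### Part (d)

It remains to prove equidistribution. Now $P$ is constant. Maximising the expressions in part (a) gives $N/t_N^q\to c_*$, where $c_*=(1-q)P$ for $r>0$ and $c_*=1/D$ for $r=0$.

Fix $\theta\in(1,2)$, $\varepsilon>0$ and a large $L$. For $Q\in\mathcal Q(t,L)=\mathcal Q(\theta t,\theta L)$ put
$$\Delta_Q=\phi(t\nu,Q)-\theta^{-1}\phi(\theta t\nu,Q).$$
Testing the second infimum with a set $A$ gives
$$(1-1/\theta)\,\#(A\cap Q)\le\Delta_Q+\operatorname{ex}_Q(A).\tag{8.2}$$

By the arguments of Section 7, $0\le\Delta_Q\le C_Lt^qm(Q)$, and
$$\Psi(\omega,\log t)=\mathbf E\big[\Delta_Q/(t^qm(Q))\big],\qquad Q=Q(\pi\omega),$$
is local. (For $r=0$ the terms $\mathcal C(\cdot,Q,\emptyset)$ cancel.) So its translates converge weak* to a constant. By Lemma 3.1, this constant is $c_\theta+O(\varepsilon)$, where
$$c_\theta=\lim_{t\to\infty}t^{-q}\big(\Phi(t)-\theta^{-1}\Phi(\theta t)\big).$$
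This equals $P(1-\theta^{q-1})$ for $r>0$ and $(\log\theta)/D$ for $r=0$. In both cases $c_\theta/(1-1/\theta)\to c_*$ as $\theta\downarrow1$.

Let $E$ be closed and let $U\supset E$ be open. By (3.1), the probability that $Q(x)$ meets $E$ tends to zero uniformly for $x\in K\setminus U$. By (8.1) and Proposition 7.1, $\mathcal C_t(A_N)\le\Phi(t)+C\varepsilon t^q$ for $t\in[t_N,e^\varepsilon t_N]$ and large $N$. For these $t$, sum (8.2) over the cubes meeting $E$ and average over the grid:
$$(1-1/\theta)\,t^{-q}\#(A_N\cap E)\le\int1_U(\pi\omega)\Psi(\omega,\log t)\,d\mathbb P+C\varepsilon+o(1).$$
Average over $\log t$. Let $N\to\infty$, then $\varepsilon\to0$, then $\theta\downarrow1$, and shrink $U$ to $E$. We get
$$\limsup_N\#(A_N\cap E)/N\le m(E).$$
The portmanteau theorem finishes the proof. ∎

## 9. Proofs of Corollary 2 and Theorem 3

**Weak separation.** This condition says that each ball of radius $s$ meets $gK$ for boundedly many distinct maps $g\in\{f_a:a\in\mathcal W(s)\}$.

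Write $\nu=\sum_gp_g\,g\nu$ over the distinct maps for $s=2^{-k}$. For $r>0$ put $\Sigma_k=\sum_{Q\in\mathcal D_k}\nu(Q)^q$. Weak separation gives $\sum_gp_g^q\le C\Sigma_k$. Since $q<1$,
$$\Sigma_{k+l}\le C\sum_gp_g^q\,\Sigma_l\le C\,\Sigma_k\Sigma_l.$$
Fekete's lemma gives $\Sigma_k\ge c2^{k\beta(q)}=c2^{krq}$. Similarly,
$$H_{k+l}\le-\sum_gp_g\log p_g+H_l+C\le H_k+H_l+C,$$
so $H_k\ge Dk\log2-C$ for $r=0$. Thus $(*)$ holds for all $r\ge0$.

**The golden ratio.** Let $\lambda=(\sqrt5-1)/2$, $f_0(x)=\lambda x$ and $f_1(x)=\lambda x+1-\lambda$, with equal weights. This is the standard example of weak separation. Put
$$T_0=f_{00},\quad T_1=f_{011},\quad T_2=f_{11},\quad U=T_1(0,1),$$
and let $g_a=T_1T_a$ for finite words $a$ over $\{0,2\}$. We use three facts from Lau and Ngai [LN].

* The $g_aU$ are disjoint subintervals of $U$.
* There are constants $c_a$ with $\nu(g_aE)=c_a\nu(E)$ for $E\subset U$, and $c_{0^n}=(n+2)/(2\cdot4^{n+1})$.
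* $\sum_ac_a^\theta|g_a|^{\beta(\theta)}=1$ for $\theta>0$.

Put $v_a=(c_a|g_a|^r)^q$, so that $\sum_av_a=1$. In Lemma 2.2 we have $H(g_ax,|g_a|s)=c_a|g_a|^rH(x,s)$ whenever $B(x,s)\subset U$. Passing to the limit there gives $m(g_aE)=v_am(E)$ for $E\subset U$. For $r=0$ this is immediate. So the normalisation of $m|_U$ is a Bernoulli measure for the system $(g_a)$.

Suppose ξ and θ satisfy the lattice condition. Then $\xi\circ g_a=v_a^{-\mathrm i\theta}\xi$ on $U$. So the means of ξ over all cylinders of $(g_a)$ have the same modulus as its mean over $U$. By martingale convergence this modulus is 1. Hence ξ is constant on $U$, and $v_a^{\mathrm i\theta}=1$ for all $a$. But
$$\frac{v_{0^{n-1}}\,v_{0^{n+1}}}{v_{0^n}^2}=\big(1-(n+2)^{-2}\big)^q,$$
and these numbers tend to 1 without being equal to 1. So $\theta=0$, a contradiction. This proves Corollary 2. ∎

**Proof of Theorem 3.** Redefine $\phi(\mu,Q)$ as the number of Dirichlet eigenvalues below 1 of $-y''=\lambda y\mu$ on $Q$. It has the three properties used in Section 7 for $r=1$.

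* It scales in the same way: $\phi(\mu,gQ)=\phi(|g|\,g^{-1}\mu,Q)$.
* It is at most the trace of the Green operator, hence at most $\int_Qd(x,\partial Q)\,d\mu$.
* $\phi(e^v\nu_k,Q)$ converges for almost every $v$. Indeed, the eigenvalues depend continuously on the measure, because $H^1_0(Q)$ embeds compactly in $C(\bar Q)$.

At most $C+2h(t/L)$ intervals of $\mathcal Q(t,L)$ carry mass. Each added Dirichlet condition changes the count by at most one. Hence
$$\Big|\mathcal N(t)-\sum_Q\phi(t\nu,Q)\Big|\le C(1+h(t/L))\le C(t/L)^q.$$

If $(*)$ fails, taking $L=1$ gives $\mathcal N(t)\le C(1+h(t))=o(t^q)$.

If $(*)$ holds, this estimate replaces Lemma 3.1, and Section 7 gives weak* convergence of $e^{-q(u+k\ell)}\mathcal N(e^{u+k\ell})$. Since $\mathcal N$ is monotone, there is convergence at continuity points of the limit, and it is locally uniform when the limit is constant. Finally, tent functions on the intervals $B(x,5\rho_t(x))$ have Rayleigh quotient below $t$, by (2.2). So $\mathcal N(t)\ge n^*(t)-2$, and the limit is not identically zero. By monotonicity and periodicity it is positive. ∎
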